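\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newcommand{\PP}{\mathbb P}
\newcommand{\FF}{\mathbb F}
\newcommand{\CC}{\mathbb C}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Bl}{Bl}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\trdeg}{trdeg}
\DeclareMathOperator{\PGL}{PGL}

\title{Automorphisms of very general blow ups of rational surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be any rational surface. We show that, for large $r$, a nontrivial automorphism of the blow up of $X$ at $r$ very general points has dynamical degree at least linear in $r$. In particular there is none of finite order or of zero entropy. If $X$ has an integral anticanonical curve, there is none at all for $r\ge 10$. The main step is a bound on the number of moduli of a rational surface with a nontrivial automorphism. We also give a toric surface whose blow up at two general points has an automorphism of positive entropy.
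\end{abstract}
\maketitle

\section{Introduction}

All varieties are complex and projective. Sarkar \cite{S} proved that blowing up enough very general points destroys all automorphisms of a variety of dimension $\geq2$, provided that it is not a rational surface. He expects the same for rational surfaces. For $\PP^2$ this is a theorem of Hirschowitz \cite{Hi} and Koitabashi \cite{Ko}.

Two things make the rational case different. The blow up has infinitely many $(-1)$-curves and no preferred fibration, so an automorphism need not descend to a simpler surface. Moreover, the points of $\PP^2$ that were blown up to obtain the original surface may be in any special position, and cannot be moved onto a cubic as in \cite{Hi}.

Our main result holds for every rational surface. We write $\lambda(\varphi)\ge1$ for the dynamical degree of an automorphism $\varphi$, so that $\log\lambda(\varphi)$ is its entropy.

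\begin{mainthm}\label{A}
Let $X$ be a smooth rational surface and $c=\rho(X)+h^0(X,T_X)$. Let $Y$ be the blow up of $X$ at $r>3c$ very general points. Then every nontrivial automorphism $\varphi$ of $Y$ satisfies
\[
\lambda(\varphi)\ \ge\ \frac{r-c-43}{18}.
\]
So if also $r>c+61$, then $\Aut(Y)$ is torsion free, and only the identity preserves an ample class or has zero entropy.
\end{mainthm}

Singular rational surfaces reduce to smooth ones, since automorphisms lift to the minimal resolution of the normalization.

Theorem \ref{A} follows from an analogue of the fact that curves with automorphisms have few moduli, the hyperelliptic ones having the most. Rational surfaces of large Picard rank $\rho$ depend on $2\rho-10$ moduli. We measure the number of moduli of a single surface $Y$ by the least transcendence degree $\td(Y)$ of a field of definition.

\begin{mainthm}\label{B}
Let $Y$ be a smooth rational surface with a nontrivial automorphism $\varphi$. Then at least one of the following holds.
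\begin{enumerate}
\item $\td(Y)\le\rho(Y)+18\lambda(\varphi)+43$.
\item Some power of $\varphi$ is a de Jonqui\`eres involution, and $\td(Y)\le\frac32\rho(Y)$.
\end{enumerate}
\end{mainthm}

Both coefficients of $\rho(Y)$ are optimal, see Remark \ref{sharp}. Moduli of rational surface automorphisms were studied in \cite{DG}, and in \cite{Gr} through the action on $H^1(Y,T_Y)$, which is computed there for special classes such as anticanonical surfaces. Theorem \ref{B} needs no hypothesis on $Y$.

Theorem \ref{A} falls short of Sarkar's expectation, as it does not exclude automorphisms of very large entropy. We can exclude these only under an additional hypothesis.

\begin{mainthm}\label{C}
Let $X$ be a smooth rational surface such that $|-K_X|$ contains an integral curve. Then the blow up of $X$ at $r\ge10$ very general points has no nontrivial automorphism.
\end{mainthm}

Positive entropy is a real obstacle, because it does occur on very general blow ups.

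\begin{mainthm}\label{D}
There is a smooth toric surface whose blow up at two general points has an automorphism of dynamical degree $97+56\sqrt3$. There is a smooth rational surface without vector fields whose blow up at one general point has such an automorphism.
\end{mainthm}

The idea for Theorem \ref{B} is to forget how $Y$ was constructed and to use a contraction adapted to $\varphi$. We average an ample class along its orbit and run the minimal model program with scaling of the average. An inequality of Noether type shows that $\varphi$ has few base points on the resulting model, and then $\varphi$ constrains the remaining blown up points. This occupies \S\S3--5. Theorems \ref{C} and \ref{D} are proved in \S6 and \S7.

\section{Notation and preliminaries}

\begin{itemize}
\item Surfaces are smooth unless we say otherwise. The Picard rank of $Y$ is $\rho(Y)$, and $\FF_e$ is the $e$-th Hirzebruch surface.

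\item $\lambda(\varphi)$ is the spectral radius of $\varphi^*$ on $\Pic(Y)_{\mathbb R}$. As $\varphi^*$ is an isometry, $\lambda(\varphi^{-1})=\lambda(\varphi)$.

\item A \emph{conic bundle} is a morphism $Y\to\PP^1$ with general fibre $\PP^1$. Its singular fibres may have any number of components. It is determined by the class $F$ of a fibre, and two different such classes satisfy $F\cdot F'\ge1$. A \emph{de Jonqui\`eres involution} is an automorphism of order $2$ preserving every fibre of some conic bundle.

\item We fix a countable algebraically closed subfield $k\subset\CC$. By a \emph{field} we mean an algebraically closed subfield of $\CC$ containing $k$, and $\trdeg$ is taken over $k$. Then $\td(Y)$ is the least transcendence degree of a field over which $Y$ is defined. Theorem \ref{B} holds for every choice of $k$.

\item If $Y$ is defined over a field $K$, then so is every curve of negative self-intersection on $Y$, because it is rigid. Hence every birational morphism from $Y$ to a surface is defined over $K$, up to an isomorphism of the target. Two varieties over $K$ that are isomorphic over $\CC$ are isomorphic over $K$.

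\item Let $Z$ be a surface over $K$. A point $x\in Z(\CC)$ is \emph{generic over $K$} if it lies on no curve defined over $K$. Adjoining the coordinates of $x$ to $K$ raises the transcendence degree by $2$ if $x$ is generic, and by at most $1$ otherwise. A birational self-map of $Z$ defined over $K$ is a local isomorphism at the generic points and permutes them. It fixes none of them unless it is the identity.

\item When we blow up a given surface $X$, we choose $k$ so that $X$ is defined over $k$. Points $p_1,\dots,p_r$ are \emph{very general} if $(p_1,\dots,p_r)$ lies on no proper subvariety of $X^r$ defined over $k$.
\end{itemize}

\begin{lemma}\label{lower}
If $Y$ is the blow up of a surface $X$ at $r$ very general points, then $\td(Y)\ge2r-h^0(X,T_X)$.
\end{lemma}

\begin{proof}
Suppose $Y$ is defined over $K$. Contracting the $r$ exceptional curves over $K$, we get points $p_i'\in X(K)$ and $g\in\Aut(X)(\CC)$ with $p_i=g(p_i')$ for all $i$. The scheme $\Aut(X)$ is locally of finite type over $k$, of dimension $h^0(X,T_X)$. So $2r\le\trdeg K+h^0(X,T_X)$.
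\end{proof}

\section{Auxiliary results}

The first lemma is a variant of the parameter count in \cite[\S3]{S}. It allows birational maps and infinitely near points.

\begin{lemma}\label{count}
Let $q:Y\to Z$ be a birational morphism of surfaces and $\varphi$ a nontrivial automorphism of $Y$. If $Z$ and the birational map $\psi=q\varphi q^{-1}$ are defined over $K$, then
\[
\td(Y)\le\trdeg K+\rho(Y)-\rho(Z).
\]
\end{lemma}

\begin{proof}
Let $\Sigma\subset Z$ be the finite set over which $q$ is not an isomorphism, and let $\Sigma'\subseteq\Sigma$ consist of the points generic over $K$. For $x\in\Sigma'$ we have $\varphi(q^{-1}(x))\subseteq q^{-1}(\psi(x))$. Since $\varphi$ contracts no curve, $\psi(x)\in\Sigma'$.

So $\psi$ permutes $\Sigma'$ without fixed points. Each orbit has at least two elements and is defined over the field generated by $K$ and any one of them. Hence adjoining all points of $\Sigma$ to $K$ raises the transcendence degree by at most $|\Sigma|$.

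The surface $Y$ is obtained from $\Bl_\Sigma Z$ by $\rho(Y)-\rho(Z)-|\Sigma|$ further blow ups. Each centre lies on the exceptional curve of an earlier blow up, so it raises the transcendence degree by at most $1$.
\end{proof}

Next we show that a polarized rational surface is obtained from a minimal one by blow ups almost all of which are small. The computation is modelled on Noether's inequality for plane Cremona maps.

\begin{lemma}\label{adjoint}
Let $Y$ be a rational surface and $L\in\Pic(Y)_{\mathbb R}$ an ample class such that
\begin{equation}\label{good}
L^2=1,\qquad K_Y\cdot L\le0,\qquad L\cdot F\ge\tfrac23\ \text{ for the fibre $F$ of every conic bundle on $Y$.}
\end{equation}
Then there are a real number $u\ge\frac13$ and a sequence of contractions of $(-1)$-curves
\[
\pi:\ Y=Y_0\to Y_1\to\dots\to Y_N=S,
\]
where $S$ is $\PP^2$ or $\FF_e$ with $e\le6$, with the following properties. Let $e_j$ be the pull back to $Y$ of the curve contracted by $Y_{j-1}\to Y_j$, and let $m_j=L\cdot e_j$.
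\begin{enumerate}
\item $0<m_1\le\dots\le m_N\le u$.
\item $uK_Y+L=\pi^*P+\sum_j(u-m_j)e_j$ with $P$ nef on $S$.
\item For every $\varepsilon>0$, at most $33+6/\varepsilon$ of the $m_j$ are $\ge\varepsilon$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose $Y_j$ has been constructed. The push forward $L_j$ of $L$ is ample. Let $u_j>0$ be the largest number such that $u_jK_{Y_j}+L_j$ is nef. By the cone theorem \cite[Theorem 3.7]{KM}, this class vanishes on a $K_{Y_j}$-negative extremal ray.

If the ray is spanned by a $(-1)$-curve, contract it. Then $m_{j+1}=u_j$. Also $u_{j+1}\ge u_j$, since the push forward of a nef class is nef. Otherwise stop, and put $N=j$, $u=u_N$ and $P=uK_S+L_N$. This gives (1). It also gives (2), because $L=\pi^*L_N-\sum m_je_j$ and $K_Y=\pi^*K_S+\sum e_j$.

At the last step there are two possibilities. Either $S=\PP^2$ and $P=0$, in which case we put $a=0$. Or $S=\FF_e$ and $P=auF$, where $F$ is a fibre and $a\ge0$. Let $d=K_S^2\in\{8,9\}$. The conditions $K_Y\cdot L\le0$ and $L^2=1$ read
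\[
\sum m_j\le u(d+2a),\qquad\sum m_j^2=u^2(d+4a)-1.
\]
Therefore
\begin{equation}\label{noether}
0\le\sum m_j(u-m_j)\le1-2au^2.
\end{equation}

If $S=\PP^2$, then $9u^2=L_N^2\ge1$. If $S=\FF_e$, then $2u=L\cdot\pi^*F\ge\frac23$. So $u\ge\frac13$ in both cases, and \eqref{noether} gives $a\le\frac92$. On $\FF_e$, the negative section has $L_N$-degree $u(2-e+a)>0$, so $e\le6$.

Finally $\sum m_j\le17u$, so at most $33$ of the $m_j$ exceed $u/2$. By \eqref{noether}, the sum of the others is at most $2/u\le6$. This proves (3).
\end{proof}

\begin{lemma}\label{average}
Let $\varphi$ be an automorphism of a rational surface $Y$ that preserves no conic bundle, and let $\mu>\lambda(\varphi)$. Then there is an ample class $L$ satisfying \eqref{good} such that $\mu L-\varphi^*L$ is nef.
\end{lemma}

\begin{proof}
Choose an ample class $H$ with $K_Y\cdot H<0$. For instance, add to any ample class a large multiple of the pull back of a line or a fibre from a minimal model. For $t\in\mathbb R$ put
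\[
M_t=\sum_{j\in\mathbb Z}\mu^{-|j-t|}(\varphi^j)^*H,\qquad L_t=M_t\big/\sqrt{M_t^2}.
\]
Since $\mu>\lambda(\varphi^{\pm1})$, the series converges locally uniformly in $t$. Its sum is ample and has negative intersection with $K_Y$. We have $\varphi^*M_t=M_{t+1}$, and comparing coefficients shows that $\mu M_t-M_{t+1}$ is nef. So $\varphi^*L_t=L_{t+1}$, and $\mu L_t-\varphi^*L_t$ is nef.

Suppose no $L_t$ satisfies \eqref{good}. Then for each $t$ there is a conic bundle with fibre $F_t$ such that $L_t\cdot F_t<\frac23$. It is unique: for $F\ne F'$, the Hodge index theorem gives $L_t\cdot(F+F')\ge\sqrt2>\frac43$. So $F_t$ is locally constant in $t$, hence constant. But then $\varphi^*F_0=F_1=F_0$, contrary to the hypothesis.
\end{proof}

\section{Automorphisms preserving a conic bundle}

In this section we treat the case left out by Lemma \ref{average}. The count for involutions is a counterpart of the one in \cite[\S4]{S}.

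\begin{proposition}\label{conic}
Let $\varphi$ be a nontrivial automorphism of $Y$ preserving a conic bundle $Y\to\PP^1$. Then either $\td(Y)\le\rho(Y)$, or some power of $\varphi$ is a de Jonqui\`eres involution and $\td(Y)\le\frac32\rho(Y)$.
\end{proposition}

\begin{proof}
Write $\rho=\rho(Y)$. We may replace $\varphi$ by any nontrivial power.

\medskip\noindent\textbf{Case 1:} $\varphi$ has infinite order.

We may assume that $\varphi$ preserves every component of every singular fibre. Then it descends along any contraction $Y\to\FF_e$ over $\PP^1$. Such a contraction consists of $\rho-2$ blow ups.

Suppose $\varphi$ acts nontrivially on the base. Then there are at most two singular fibres, and we place them over $0$ and $\infty$. Each of the $\rho-2$ centres lies on a curve defined over the field generated by the earlier centres. So $\td(Y)\le\rho-2$.

Now suppose $\varphi$ acts trivially on the base. The group of automorphisms of $\FF_e$ over $\PP^1$ is $\PGL_2$ or $\mathbb G_a^{e+1}\rtimes\mathbb G_m$. Each of its elements is unipotent or conjugate into $\mathbb G_m$. If $\varphi$ is conjugate into $\mathbb G_m$, then Lemma \ref{count} applies with $\trdeg K\le1$ and gives $\td(Y)\le\rho-1$.

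If $\varphi$ is unipotent, it fixes a section $\sigma$. Choose the contraction that contracts all fibre components disjoint from $\sigma$. The complement of $\sigma$ in the resulting ruled surface is a torsor under $\mathcal O_{\PP^1}(n)$, where $n=-\sigma^2$, and $\varphi$ is the translation by a nonzero section $v$ of this line bundle. So $n\ge0$ and the torsor is trivial.

Choose one blown up point of the ruled surface under each singular fibre of $Y$. These points are off $\sigma$ and fixed by $\varphi$. So they lie over zeros of $v$, and there are at most $n$ of them. After a translation, they all lie on the zero section. Blow them up first. Then each of the $\rho-2$ centres again lies on a curve defined over the field generated by the earlier ones, so $\td(Y)\le\rho-2$.

\medskip\noindent\textbf{Case 2:} $\varphi$ has finite order.

We may assume that the order is prime. Contract $\varphi$-orbits of pairwise disjoint $(-1)$-curves in fibres for as long as possible. We get an equivariant morphism $Y\to Z$ over $\PP^1$. Two $(-1)$-curves in a fibre that meet each other make up the whole fibre. So every singular fibre of $Z$ consists of two $(-1)$-curves exchanged by $\varphi$. Let $s=\rho(Z)-2$ be the number of these fibres.

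Suppose $s\le2$. Then $Z$ is defined over a field $K$ with $\trdeg K\le2s$. Homomorphisms from a finite group to $\Aut(Z)$ are rigid up to conjugation, so a conjugate of $\varphi$ is defined over $K$. Lemma \ref{count} gives $\td(Y)\le2s+\rho-(s+2)\le\rho$.

Suppose $s\ge3$. Then $\varphi$ fixes three points of the base and has order $2$, so it is a de Jonqui\`eres involution. On a singular fibre it fixes only the node, and exchanges the branches there. At every fixed point, its differential is a nontrivial involution with eigenvalue $1$, hence a reflection. It follows that $\varphi$ has exactly two fixed points on each smooth fibre, and that $Z/\varphi$ is smooth with irreducible fibres. So $Z/\varphi=\FF_n$ for some $n$.

The branch curve $B\subset\FF_n$ is a smooth double cover of $\PP^1$ branched at exactly $s$ points. It is therefore irreducible, of genus $s/2-1$. Write $B\sim2\sigma+bF$ with $\sigma^2=-n$. Then $b\ge2n$ because $B\cdot\sigma\ge0$, and $s=2(b-n)$ by adjunction. Hence
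\[
\dim|B|=(b+1)+(b-n+1)+(b-2n+1)-1=\tfrac32s+2.
\]
The curve $B$ determines the pair $(Z,\varphi)$. So Lemma \ref{count} gives
\[
\td(Y)\le\tfrac32s+2+\rho-(s+2)=\rho+\tfrac12s\le\tfrac32\rho.\qedhere
\]
\end{proof}

\section{Proof of Theorems \ref{A} and \ref{B}}

\begin{proof}[Proof of Theorem \ref{B}]
By Proposition \ref{conic}, we may assume that $\varphi$ preserves no conic bundle. Fix $\mu>\lambda(\varphi)$, take $L$ from Lemma \ref{average}, and apply Lemma \ref{adjoint}. Let $b$ be the number of $j$ with $m_j\ge\frac1{3\mu}$. Then
\[
b\le33+18\mu.
\]
Put $Z=Y_{N-b}$ and $\pi'=\pi\circ\varphi:Y\to S$.

We claim that $\pi'$ factors through $Z$. Applying $\varphi^*$ to Lemma \ref{adjoint}(2), we get
\[
uK_Y+\varphi^*L=\pi'^*P+\Delta,
\]
where $\Delta$ is effective and contracted by $\pi'$. Let $j\le N-b$, and suppose $\pi'$ factors through a morphism $\pi'_{j-1}:Y_{j-1}\to S$. Let $E\subset Y_{j-1}$ be the next curve to be contracted, and let $\Delta_{j-1}$ be the push forward of $\Delta$. Since $\mu L-\varphi^*L$ is nef and $e_j$ is effective,
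\[
\bigl((\pi'_{j-1})^*P+\Delta_{j-1}\bigr)\cdot E=(uK_Y+\varphi^*L)\cdot e_j\le-u+\mu m_j<0.
\]
As $P$ is nef, $E$ is a component of $\Delta_{j-1}$. So $\pi'_{j-1}$ contracts $E$, and $\pi'$ factors through $Y_j$. The claim follows by induction.

We now have two birational morphisms $\alpha,\alpha':Z\to S$, induced by $\pi$ and $\pi'$. The birational self-map of $Z$ induced by $\varphi$ is $\psi=\alpha^{-1}\alpha'$. Since $\alpha$ consists of $b$ blow ups, $Z$ and $\alpha$ are defined over a field of transcendence degree at most $2b$. The morphism $\alpha'$ is defined over the same field up to an element of $\Aut(S)$, and $\dim\Aut(S)\le11$ because $S$ is $\PP^2$ or $\FF_e$ with $e\le6$.

So $Z$ and $\psi$ are defined over a field of transcendence degree at most $2b+11$. As $\rho(Z)\ge b+1$, Lemma \ref{count} gives
\[
\td(Y)\le2b+11+\rho(Y)-b-1\le\rho(Y)+18\mu+43.
\]
Letting $\mu$ decrease to $\lambda(\varphi)$, we obtain (1).
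\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
Let $h=h^0(X,T_X)$. We have $\rho(Y)=\rho(X)+r$, and $\td(Y)\ge2r-h$ by Lemma \ref{lower}. Alternative (2) of Theorem \ref{B} would give $r\le3\rho(X)+2h\le3c$. So alternative (1) holds, and it says $r\le c+18\lambda(\varphi)+43$.

If $r>c+61$, this forces $\lambda(\varphi)>1$. An automorphism that has finite order or preserves an ample class has $\lambda=1$, so it is the identity.
\end{proof}

\begin{remark}\label{sharp}
\emph{The coefficients of $\rho$ in Theorem \ref{B} cannot be lowered. The blow up of $\PP^2$ at $\rho-1\ge4$ very general points of a line has nontrivial automorphisms, all with $\lambda=1$, including some of infinite order. It has $\td=\rho-4$.}

\emph{For the second alternative, let $Y$ be the double cover of $\PP^1\times\PP^1$ branched along a very general curve of bidegree $(2,m)$, with $m$ even. It is a conic bundle with $\rho=2m+2$, and the covering involution is de Jonqui\`eres. The branch curve depends on $3m+2$ parameters. Up to $\PGL_2\times\PGL_2$, it is defined over any field of definition of $Y$. So $\td(Y)\ge3m-4=\frac32\rho-7$.}
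\end{remark}

\section{Proof of Theorem \ref{C}}

We follow the strategy of Hirschowitz \cite{Hi}, which Gachet \cite{Ga} also used for $\PP^3$: specialize the points to an anticanonical curve and restrict line bundles to it. We need the following theorem of Harbourne \cite[Theorem III.1]{Ha}. On a rational surface with $|-K|\ne\varnothing$, a nef line bundle $N$ with $-K\cdot N\ge2$ is globally generated and has $h^1(N)=0$.

Let $C\in|-K_X|$ be integral. By adjunction, every other curve of negative self-intersection on $X$ is a $(-1)$-curve or a $(-2)$-curve. So $X$ has a birational morphism to $\PP^2$, unless $X$ is $\FF_0$ or $\FF_2$. In those two cases we replace $X$ by $\Bl_{p_1}X$, which has a smooth anticanonical curve. Thus we may assume that $X$ dominates $\PP^2$, that $r\ge9$, and that the blow up has $K^2<0$.

\medskip\noindent\textbf{Step 1: The degeneration.}
Enlarge $k$ so that $C$ is defined over $k$, and choose a smooth point $c_0\in C(k)$. Let $(c_1,\dots,c_r)\in C^r$ be generic over $k$. Let $R=\CC[[t]]$, and choose $p_i\in X(R)$ reducing to $c_i$ such that $(p_1,\dots,p_r)$ is a generic point of $X^r$ over $k$. Let $\mathcal Y$ be the blow up of $X_R$ along these sections, with exceptional divisors $E_i$, generic fibre $Y$ and special fibre $Y_0$. Let $\pi:\mathcal Y\to\PP^2_R$ be the natural map and $H=\pi^*\mathcal O(1)$. We identify $\Pic Y=\Pic Y_0$ and write $K$ for the canonical class.

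There is a $k$-isomorphism between $\CC$ and the algebraic closure of $\CC((t))$ that takes a given very general tuple to $(p_i)$. So, after replacing $t$ by a root, it suffices to show that an automorphism $\varphi$ of $Y$ over $\CC((t))$ is trivial.

The strict transform $C_0\subset Y_0$ of $C$ is anticanonical and isomorphic to $C$. Put $z_i=[c_i-c_0]\in\Pic^0(C)$. For $\alpha\in K^\perp$ we have
\begin{equation}\label{period}
\alpha|_{C_0}=\kappa(\alpha)-\sum_i(\alpha\cdot E_i)\,z_i,\qquad\kappa(\alpha)\in\Pic^0(C)(k),
\end{equation}
and $(z_1,\dots,z_r)$ is a generic point of $\Pic^0(C)^r$ over $k$.

Every curve of negative self-intersection on $Y_0$, other than $C_0$, lifts to $Y$. For a $(-1)$-curve this holds because its normal bundle has no $H^1$. A $(-2)$-curve is disjoint from $C_0$, so by \eqref{period} it is disjoint from all $E_i$. It therefore comes from a curve on $X$ missing the points.

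Let $N$ be a nef and big class on $Y$ with $K\cdot N<0$. Then $N\cdot C_0>0$. By the previous paragraph and the Hodge index theorem, we get the following.
\begin{enumerate}
\item[(a)] $N$ is nef on $Y_0$. It is ample on $Y_0$ if it is ample on $Y$.
\item[(b)] Specialization is a bijection between the irreducible curves orthogonal to $N$ on $Y$ and those on $Y_0$.
\end{enumerate}
For (b), note that all components of the specialization of such a curve lift to $Y$, and that the curve is the only effective divisor in its class.

\medskip\noindent\textbf{Step 2: $\varphi$ extends to $\mathcal Y$.}
By (a) and Harbourne's theorem, $\varphi^*H$ defines a morphism $\pi':\mathcal Y\to\PP^2_R$, birational on both fibres. On $Y$ we have $\pi\varphi=g\pi'$ for some $g\in\PGL_3(\CC((t)))$.

For distinct $i,j,l\le4$, let $D_i=\varphi^{-1}(E_i)$, and let $D_{ij}$ be the preimage under $\varphi$ of the $(-1)$-curve of class $H-E_i-E_j$. Apply (b) to $\varphi^*H$ and to $\varphi^*(2H-E_i-E_j-E_l)$. We see that $D_i$ and $D_{ij}$ stay irreducible on $Y_0$, and that $D_i$ stays a whole fibre of $\pi'$. On $Y_0$, the curve $D_{ij}$ maps onto a line, and it meets $D_i$ and $D_j$ but not $D_l$.

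So the four points $\pi'(D_i)$ are in general position modulo $t$. So are their images $\pi(E_i)$ under $g$. Hence $g\in\PGL_3(R)$.

It follows that $\varphi$ is a birational self-map of $\mathcal Y$ that is an isomorphism in codimension one. Take an ample class $A$ on $\mathcal Y$ with $K\cdot A<0$. By (a), $\varphi^*A$ is ample on $\mathcal Y$ too. So $\varphi$ is an automorphism of $\mathcal Y$.

\medskip\noindent\textbf{Step 3: The action on $\Pic^0(C)$.}
As $C_0^2=K^2<0$, the curve $C_0$ is preserved by $\varphi$. Let $a$ be the induced automorphism of the algebraic group $\Pic^0(C)$, so that $(\varphi^*\alpha)|_{C_0}=a(\alpha|_{C_0})$ for $\alpha\in K^\perp$. Then $a$ is defined over $k$. This is clear if $\Pic^0(C)$ is an elliptic curve or $\mathbb G_m$. If it is $\mathbb G_a$, then $a$ is an eigenvalue of $\varphi^*$, so it is an algebraic number.

Comparing the coefficients of the $z_i$ in \eqref{period}, we get
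\[
\varphi^*\alpha\cdot E_i=a\,(\alpha\cdot E_i)\quad\text{in }\operatorname{End}(\Pic^0(C)),\quad\text{for all }\alpha\in K^\perp.
\]
Taking $\alpha=E_1-E_2$ shows that $a$ is an integer. The same holds for $a^{-1}$, so $a=\pm1$. Therefore $\varphi_*E_i-aE_i=sK$ for some $s\in\mathbb Q$, and intersecting with $K$ gives $sK^2=a-1$.

If $a=-1$, then $s>0$ and $sK$ is effective, which is impossible. So $a=1$ and $s=0$, and $\varphi$ preserves each $E_i$. It descends to an automorphism of $X$ fixing $r\ge9>\dim\Aut^0(X)$ very general points. This is the identity by \cite[Theorem 3.1]{S}. \qed

\section{An example}

Here we prove Theorem \ref{D}. Let $\mathbb T\subset\PP^2$ be the standard torus and $W$ the blow up of $\PP^2$ at the three coordinate points. Let $\zeta$ be a primitive seventh root of unity, and let $\Gamma\subset\mathbb T$ be the subgroup generated by $(1:\zeta:\zeta^3)$. Let $T$ be the minimal resolution of $W/\Gamma$. It is a toric surface with torus $\mathbb T/\Gamma$.

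For $y\in\mathbb T\setminus\Gamma$, let $W_y$ be the blow up of $W$ along the orbits $\Gamma$ and $\Gamma y$. The minimal resolution of $W_y/\Gamma$ is the blow up of $T$ at the images of $1$ and $y$. A general pair of points of $T$ is a translate of such a pair. Dynamical degrees are unchanged by finite quotients. So it suffices to find, for general $y$, an automorphism of $W_y$ that normalizes $\Gamma$ and has the stated dynamical degree. We build it from two kinds of involutions.

First, $\sigma_y:x\mapsto y/x$ is an automorphism of $W$. It normalizes $\Gamma$ and exchanges the orbits $\Gamma$ and $\Gamma y$, so it acts on $W_y$.

Second, the linear monomials have weights $0,1,3$ under $\Gamma$, and the quadratic monomials have weights $0,1,2,3,4,6$. By Chebotarev's theorem, no minor of the matrix $(\zeta^{ij})_{0\le i,j\le6}$ vanishes. So no three points of $\Gamma$ are collinear and no six lie on a conic. Thus $\Bl_\Gamma\PP^2$ is a del Pezzo surface of degree $2$. Its Geiser involution $g$ is central in the automorphism group. Hence it commutes with $\Gamma$ and permutes the three fixed points of $\Gamma$, which are the coordinate points. So $g$ acts on $\Bl_\Gamma W$, and for general $y$ it gives an isomorphism $W_y\to W_{g(y)}$. Put
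\[
\varphi=\sigma_y\circ\bigl(g^{-1}\sigma_{g(y)}\,g\bigr)\in\Aut(W_y).
\]

To compute $\lambda(\varphi)$, let $H$ be the class of a line. Let $V$, $E$ and $E'$ be the sums of the exceptional curves over the coordinate points, over $\Gamma$, and over the second orbit. These four classes are orthogonal, with squares $1,-3,-7,-7$. The canonical class $K=-3H+V+E+E'$ has $K^2=-8$. So its orthogonal complement $\Lambda$ in their span has signature $(1,2)$ and defines a hyperbolic plane.

The involution $\sigma_y^*$ acts by $-1$ on $H-V$ and $E-E'$, and it fixes
\[
P=7(3H-V)-3(E+E')\in\Lambda,\qquad P^2=168.
\]
So it is the half turn about $P$. The Geiser involution sends $H$ to $8H-3E$ and $E$ to $21H-8E$, and it fixes $V$ and $E'$. So it is the reflection in $v=7H-3E$, where $v^2=-14$ and $P\cdot v=84$. Therefore
\[
g^*P=P+12v,\qquad P\cdot g^*P=1176=7P^2.
\]
Thus $\varphi^*$ is the product of the half turns about two points at distance $\delta$, where $\cosh\delta=7$. It is a translation of length $2\delta$, and
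\[
\lambda(\varphi)=e^{2\delta}=(7+4\sqrt3)^2=97+56\sqrt3.
\]

For the second statement, take $X=\Bl_1T$. All boundary curves of $T$ have negative self-intersection, so $\Aut^0(T)=\mathbb T/\Gamma$. This group acts freely on the open orbit, so $X$ has no vector fields. \qed

\end{document}
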